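\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\I}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Congruences of every order for $q$-binomial sums]
{Cyclotomic congruences of every order\\ for sums of $q$-binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A10, 05A30, 11A07}

\begin{abstract}
Sun and Tauraso determined $\sum_{k=0}^{p^r-1}\binom{2k}{k+d}$ modulo $p^2$.
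We lift their theorem to $q$-binomial coefficients, with any integer $n\ge2$
in place of $p^r$, and then remove the restriction on the modulus. For every
shift $d$, a two-parameter family of such sums equals an explicit main term
plus an error which is governed, modulo all powers of the cyclotomic
polynomial $\Phi_n(q)$, by one power series with coefficients in
$\Z[e^{2\pi\I/n},1/(3n)]$. For $d=0$ the normalized error is invariant under
a symmetric group of order six. In particular, for every $m\ge1$ the polynomial
\[
\sum_{k=0}^{mn-1}q^k\qb{2k}{k}_q-\Big(\frac n3\Big)q^{(n^2-1)/3}
\sum_{k=0}^{m-1}q^{n^2k}\qb{2k}{k}_{q^{n^2}}
\]
is divisible by $\Phi_n(q)^2$, and modulo $\Phi_n(q)^4$ it is an explicit
multiple of its value at $m=1$. We show that both exponents are best possible
for every $n\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

For $m\in\Z$ and $k\in\N=\{0,1,2,\ldots\}$, the $q$-binomial coefficient is
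the Laurent polynomial
\[
\qb mk=\qb mk_q=\frac{(q^{m-k+1};q)_k}{(q;q)_k},\qquad\text{where }
(z;q)_k=\prod_{j=0}^{k-1}(1-zq^j).
\]
We also put $(z;q)_{-k}=1/(zq^{-k};q)_k$, $[m]=[m]_q=(1-q^m)/(1-q)$ and
$[k]!=[1]\cdots[k]$. The $n$th cyclotomic polynomial is $\Phi_n(q)$, and
$\chi(m)$ is the Legendre symbol $(\frac m3)$. A term having a factor
$\chi(m)$ with $3\mid m$ is read as zero, whatever power of $q$ it carries.

Let $p>3$ be a prime and let $0\le d\le p^r$ with $r\in\Z^+=\{1,2,\ldots\}$.
Z.-W. Sun and R. Tauraso \cite[Theorem 1.1]{ST} proved that
\begin{equation}\label{ST}
\sum_{k=0}^{p^r-1}\binom{2k}{k+d}\equiv\chi(p^r-d)+2p^rs_d\pmod{p^2},
\qquad s_d=\sum_{0<k<d}\frac{(-1)^{k-1}}k\chi(d-k),
\end{equation}
and that the difference of the two sides is invariant modulo $p^3$ under
$d\mapsto p^r-d$. They also treated $p=2,3$, and in \cite[Theorem 1.2]{ST}
they evaluated the two-parameter sums
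$\sum_{k<p^r}\binom{p^r(a+b)+2k}{p^ra+k+d}$ modulo $p^2$.

Later work has mostly concerned $d=0$. Mattarei and Tauraso \cite{MT} found
that $\sum_{k<p}\binom{2k}k\equiv\chi(p)-\frac{p^2}3B_{p-2}(\frac13)
\pmod{p^3}$, where $B_{p-2}(x)$ is a Bernoulli polynomial. Zhang and Pan
\cite{ZP}, extending results of Liu \cite{L1} and Sun \cite{Su}, obtained
\begin{equation}\label{ZP}
\sum_{k=0}^{p^rm-1}\binom{2k}k\equiv\chi(p)\sum_{k=0}^{p^{r-1}m-1}\binom{2k}k
\pmod{p^{2r}}.
\end{equation}
For the $q$-analogue, Tauraso \cite{T} evaluated
$\sum_{k<n}q^k\qb{2k}{k+d}$ modulo $\Phi_n(q)$, and Guo and Zeng \cite{GZe}
allowed any number of periods when $d=0$. Liu and Petrov \cite{LP} confirmed
Guo's conjecture
\begin{equation}\label{LP}
\sum_{k=0}^{n-1}q^k\qb{2k}k\equiv\chi(n)q^{(n^2-1)/3}\pmod{\Phi_n(q)^2}.
\end{equation}
The corresponding result for $q$-Catalan numbers, which amounts to $d=1$, is
in \cite{L2} and \cite{AT}. For $n=3^r$, Pan and Sun \cite{PS} handled any
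number of periods modulo $\Phi_n(q)^2$, and went one power further for a single
period.

Our purpose is to treat all $n$, all $d$, both parameters $a,b$ and all
powers of $\Phi_n(q)$. Throughout, $n\ge2$ is an integer. For $m\in\Z$ and
$d\in\N$ define
\begin{gather*}
E(m)=E(m;q)=(-1)^m\chi(m)q^{-\ve(m)},\qquad\ve(m)=\frac{(m+1)(m+2)}6,\\
S_d(q)=q^{-(2d^2+1)/3}\bigg(\sum_{0<k<d}(-1)^{k-1}\chi(d-k)
\frac{q^{k(k+3+2\chi(d-k))/6}}{1-q^k}
-\chi(d)\Big\lfloor\frac{2d}3\Big\rfloor\bigg).
\end{gather*}
Only integer powers of $q$ occur when $S_d(q)$ is multiplied out. We begin
with a single period.

\begin{theorem}\label{t1}
For $d\in\{0,\ldots,n\}$ put
\begin{align*}
F(d)={}&\frac1{1+q^n}\bigg(\sum_{k=0}^{n-1}q^k\qb{2k}{k+d}-q^dE(2d-2n)\bigg)
-q^n(1-q^n)S_d(q)\\
&-q^dE(2d-n)+q^dE(2d-2n)-q^{n-d}E(-2d).
\end{align*}
Then
\[
F(d)\equiv0\pmod{\Phi_n(q)^2}\qquad\text{and}\qquad
F(n-d)\equiv F(d)\pmod{\Phi_n(q)^3}.
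\]
\end{theorem}

\begin{remark}
Let $n=p^r$. As $\Phi_n(1)=p$, a congruence modulo $\Phi_n(q)^s$ between
quotients of integer polynomials becomes a congruence modulo $p^s$ at $q=1$,
provided that the denominators are prime to $p$ there. For odd $p$ this applies
to $F(d)$, whose value at $q=1$ is exactly the $F(d)$ of \cite{ST}. So both
assertions of \cite[Theorem 1.1]{ST} for odd $p$ are special cases of
Theorem \ref{t1}.
\end{remark}

For $a\in\Z$ and $b\in\N$ let
\[
U(a,b)=U(a,b;q)=\sum_{k=0}^{b-1}q^k\qb{a-b+2k}k .
\]
This family contains all the sums mentioned above, because
\[
\sum_{k=0}^{N-1}q^k\qb{2k}{k+d}=q^dU(N+d,N-d),\qquad
\sum_{k=0}^{N-1}q^{b+k}\qb{a+b+2k}{b+k}=U(a+N,b+N)-U(a,b).
\]
From now on we use the notation
\[
\zeta=e^{2\pi\I/n},\quad q=\zeta(1+h),\quad w=q^n,\quad Q=q^{n^2},\quad
\F=\mathbb Q(\zeta),\quad\cO=\Z[\zeta,1/(3n)].
\]
We regard $\mathbb Q(q)$ as a subfield of $\F((h))$, so that a congruence
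modulo $\Phi_n(q)^s$ is a congruence modulo $h^s$. For rational $\rho$, the
symbol $w^\rho$ means the binomial series $(1+h)^{n\rho}$. For $0\le d<n$,
$a\in\Z$ and $b\in\Z^+$ set
\begin{equation}\label{Dd}
D_d(a,b)=U(na+d,nb-d)-\mu_0\,U(a,b;Q)+\mu_1\,U(a+1,b;Q),
\end{equation}
where
\[
\mu_0=E(2d-n)\,w^{(a-b+1)(3n-4d-3)/6},\qquad
\mu_1=E(2d)\,w^{n+(a-b)(5n-4d-3)/6}.
\]
Our main result describes this error to all orders.

\begin{theorem}\label{t2}
Let $d\in\{0,\ldots,n-1\}$. There is a unique power series $H_d(x,y)$ in
$\Lambda=\cO[[x-1,y-1,h]]$ such that
\begin{equation}\label{main}
D_d(a,b)=(1-q^{nb})\qb{na+nb}{nb}H_d(q^{na},q^{nb})
\qquad\text{for all }a\in\N,\ b\in\Z^+.
\end{equation}
Its constant term is $\zeta^{-d}S_d(\zeta)-\frac{n+4d-3}6E(2d;\zeta)$.
\end{theorem}

\begin{corollary}\label{c1}
Let $0\le d<n$, $a\in\N$ and $b\in\Z^+$. Then
\begin{equation}\label{sq}
D_d(a,b)\equiv b\binom{a+b}a(1-q^n)
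\Big(q^{-d}S_d(q)-\frac{n+4d-3}6E(2d)\Big)\pmod{\Phi_n(q)^2}.
\end{equation}
Moreover, if $V(a,b)=D_d(a,b)\big/\big((1-q^{nb})\qb{na+nb}{nb}\big)$, then
for every $s\in\N$ we have
\begin{equation}\label{all}
V(a,b)\equiv\sum_{\substack{i,j\ge0\\i+j\le s}}
\binom ai\binom{b-1}j\binom{s+1-a-b}{s-i-j}V(i,j+1)\pmod{\Phi_n(q)^{s+1}}.
\end{equation}
\end{corollary}

\begin{remark}
By \eqref{all}, finitely many initial sums determine $U(na+d,nb-d)$ modulo
$\Phi_n(q)^{s+2}$ for all $a$ and $b$. If $n=p^r$ with $p>3$, replace
$w^\rho$ by $1+\rho(w-1)$ in \eqref{sq} and put $q=1$. This gives
\[
U(na+d,nb-d;1)\equiv\chi(n+d)U(a,b;1)+\chi(d)U(a+1,b;1)
+b\binom{a+b}a ns_d\pmod{p^2}.
\]
Taking the difference between $(a+1,b+1)$ and $(a,b)$, we recover the
evaluation modulo $p^2$ of the sum in \cite[Theorem 1.2]{ST}.
\end{remark}

More can be said when $d=0$. Since $w^{(n-1)/2}=(-1)^{n-1}q^{\binom n2}$, the
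error $D=D_0$ is the Laurent polynomial
\begin{equation}\label{D}
D(a,b)=U(na,nb)-(-1)^{(n-1)(a-b)}\chi(n)\,
q^{(n^2-1)/3+(a-b)\binom n2}\,U(a,b;q^{n^2}).
\end{equation}
For $b\in\Z^+$ and $a\notin\{-b,\ldots,0\}$ put
\[
R(a,b)=\frac{q^{na}D(a,b)}{[na][nb]\qb{na+nb}{nb}},\qquad\text{and let}\qquad
L_n(q)=\frac{n^2-1}{24}E(-n)-\sum_{j=1}^{n-1}\frac{q^jE(-n-j)}{(1-q^j)^2}.
\]

\begin{theorem}\label{t3}
There is a power series $K\in\Lambda$ such that $R(a,b)=K(q^{na},q^{nb})$ for
all $a,b\in\Z^+$, and it satisfies
\begin{equation}\label{S3}
K(x,y)=K(y,x)=K\big((xy)^{-1},y\big).
\end{equation}
For all $a,b\in\Z^+$ we have
\begin{align}
D(a,b)&\equiv ab\binom{a+b}a(1-q^n)^2L_n(q)\pmod{\Phi_n(q)^3},\label{cube}\\
D(a,b)&\equiv q^{n-na}[a]_{q^n}[b]_{q^n}
\frac{\qb{na+nb}{nb}}{\qb{2n}n}D(1,1)\pmod{\Phi_n(q)^4}.\label{four}
\end{align}
Furthermore, $D(a,b)$ is never divisible by $\Phi_n(q)^3$, and \eqref{four}
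fails modulo $\Phi_n(q)^5$ whenever $(a,b)\ne(1,1)$.
\end{theorem}

\begin{corollary}\label{c2}
Let $T_N(q)=\sum_{k=0}^{N-1}q^{3k+1}\qb{2k}k_{q^3}$. If $3\nmid n$, then for
every $N\in\Z^+$,
\[
2T_{nN}(q)\equiv\chi(n)\big((1+n)T_N(q^n)+(1-n)T_N(q^{-n})\big)
\quad\Big(\mathrm{mod}\prod_{k\mid N,\ 3\nmid k}\Phi_{nk}(q)^2\Big).
\]
\end{corollary}

\begin{remark}
The congruence \eqref{LP} says that $\Phi_n(q)^2\mid D(1,1)$, so Theorem
\ref{t3} shows that its modulus is optimal for every $n\ge2$. Corollary
\ref{c2} with $n=p$, $N=p^{r-1}m$ and $q=1$ is \eqref{ZP}, with the full
modulus $p^{2r}$. Our optimality statements concern polynomials in $q$. At
$q=1$ and $n=p>3$, the integer $D(1,1)$ is divisible by $p^3$ exactly when
$p\mid B_{p-2}(\frac13)$, and we prove nothing about how often this happens.
Nor do we settle the question on composite moduli in \cite[Problem 1.1]{ST}.
\end{remark}

When $n$ is an odd prime, the factor $[na][nb]\qb{na+nb}{nb}$ can be divided
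out on a whole $p$-adic disc containing $q=1$. Let $\fo$ be the valuation ring
of $\mathbb C_p$.

\begin{theorem}\label{t4}
Let $n=p$ be an odd prime, and let $q\in\mathbb C_p$ satisfy
$|q-1|\le|p|^{1/(p-1)}$ and $\Phi_p(q)\ne0$. Then for all $a,b\in\Z^+$,
\[
R(a,b)\in\fo\qquad\text{and}\qquad R(a,b)-R(1,1)\in\Phi_p(q)^2\fo .
\]
\end{theorem}

\begin{remark}
By \cite[Lemma 2.1]{ST}, $\binom{pa+pb}{pb}/\binom{a+b}b\equiv1\pmod{p^2}$ for
odd $p$. Hence the case $q=1$ of Theorem \ref{t4} gives
\[
\frac{U(pa,pb;1)-\chi(p)U(a,b;1)}{\frac12ab\binom{a+b}a}
\equiv\sum_{k=0}^{p-1}\binom{2k}k-\chi(p)\pmod{p^4}.
\]
The diagonal case $a=b$ of this is \cite[Conjecture 5.2(i)]{Su}.
\end{remark}

The idea of the proofs is that, for fixed $b$, the sum $U(a,b)$ is a polynomial
in $q^a$ with known values at $b+1$ consecutive points. Consequently the error
$D_d$ has $b$ zeros which coalesce at $q=\zeta$, while its denominators vanish
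there only to order $b-1$. This is a many-point form of the creative
microscoping of Guo and Zudilin \cite{GZu}. The substitution
$q\mapsto q^{n^2}$ is familiar from congruences for single $q$-binomial
coefficients \cite{C}, which Zudilin \cite{Z} studied by expanding at roots of
unity. Lemma \ref{l4} is in the spirit of the integrality results in
\cite{GSWZ}.

Section 2 contains five lemmas. Theorem \ref{t1} is proved in Section 3,
Theorem \ref{t2} and Corollary \ref{c1} in Section 4, Theorem \ref{t3} and
Corollary \ref{c2} in Section 5, and Theorem \ref{t4} in Section 6.

\section{Some lemmas}

For fixed $b$, the sum $U(a,b)$ is a polynomial in $q^a$ of degree less than
$b$. The definitions also give
\begin{equation}\label{step}
U(a+1,b+1)-U(a,b)=q^b\qb{a+b}b
\end{equation}
and
\begin{equation}\label{Esym}
E(-m)=-q^mE(m),\qquad E(-a-2b)=(-1)^{b-1}q^{-(2a+b)(b-1)/2}E(a-b).
\end{equation}

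\begin{lemma}\label{l1}
Let $b\in\N$. Then
\begin{align}
U(a,b)&=E(a-b)&&(-b\le a\le0),\label{bd}\\
U(a,b)&=E(a-b)+q^{b-a}U(b,a)&&(a\in\N),\label{rec}\\
U(-a-b,b)&=(-1)^{b-1}q^{-(2a+b)(b-1)/2}U(a,b)&&(a\in\Z).\label{pal}
\end{align}
\end{lemma}

\begin{proof}
We use the known identity (see \cite{EZ} or \cite[Theorem 4.1]{T})
\[
\sum_{0\le k\le m/2}(-1)^kq^{\binom k2}\qb{m-k}k=(-1)^m\chi(m+1)q^{m(m-1)/6}
\qquad(m\in\N).
\]
In $U(0,m)$ the terms with $2k\ge m$ vanish, and for $2k<m$ we have
\[
q^k\qb{2k-m}k_q=(-1)^kq^{-\binom k2}\qb{m-1-k}k_{1/q}.
\]
So $U(0,m)=E(-m)$ for all $m\in\N$. The right-hand side of \eqref{step}
vanishes when $-b\le a<0$. Hence $U(a,b)=U(0,b-a)$ for $-b\le a\le0$, which
proves \eqref{bd}.

By \eqref{bd} and \eqref{Esym}, the identity \eqref{rec} holds when $ab=0$. By
\eqref{step}, both sides increase by $q^b\qb{a+b}b$ when $(a,b)$ is replaced by
$(a+1,b+1)$. So \eqref{rec} holds in general.

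After multiplication by $q^{a(b-1)}$, both sides of \eqref{pal} are polynomials
in $q^a$ of degree less than $b$. They agree for $-b\le a\le0$ by \eqref{bd}
and \eqref{Esym}, so they are equal.
\end{proof}

\begin{lemma}\label{l2}
For $m\in\N$, let $P_m(X)$ be the polynomial with $U(a,m)=P_m(q^{a+m})$ for all
$a\in\Z$. Then
\[
P_m(X)=E(-2m)+(1-X)\Psi_m(X),
\]
where $\Psi_m$ is a polynomial with $\Psi_m(1)=q^mS_m(q)$. If $m\le n$, the
denominators of the coefficients of $\Psi_m$ are prime to $\Phi_n(q)$.
\end{lemma}

\begin{proof}
Tauraso \cite[Theorem 4.2]{T} proved that for $0\le d\le N$,
\[
\sum_{k=0}^{N-1}q^k\qb{2k}{k+d}=\sum_{k=0}^{N-d}\chi(N-d-k)\,
q^{(2(N-k)^2-(N-k)\chi(N-d-k)-2d^2-1)/3}\qb{2N}k .
\]
Take $d=N-m$, and note that $\lfloor2i/3\rfloor=(4i-3-\chi(i))/6$ if
$3\nmid i$. We obtain
\[
P_m(X)=q^{m-(2m^2+1)/3}\sum_{k=0}^{m-1}\chi(m-k)\,q^{(2k^2+k\chi(m-k))/3}
X^{\lfloor2(m-k)/3\rfloor}\frac{(Xq^{1-k};q)_k}{(q;q)_k}
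\]
for $X=q^{2N}$ with any $N\ge m$, and hence identically. The term with $k=0$ is
$E(-2m)X^{\lfloor2m/3\rfloor}$. For $k\ge1$ the last fraction is $1-X$ times a
polynomial whose value at $X=1$ is $(-1)^{k-1}q^{-\binom k2}/(1-q^k)$. This
yields the value of $\Psi_m(1)$. The only denominators are powers of $q$ and
$(q;q)_k$ with $k<m$.
\end{proof}

\begin{lemma}\label{l3}
Let $a,b\in\Z$ and $\delta=a-b$. Then
\begin{equation}\label{frob}
E(n\delta+2d)=\mu_0E(\delta;Q)-\mu_1E(\delta+1;Q).
\end{equation}
\end{lemma}

\begin{proof}
We have $E(m)=E(m;\zeta)(1+h)^{-\ve(m)}$ and
$E(m;Q)=E(m;1)(1+h)^{-n^2\ve(m)}$. Also,
\begin{align*}
\ve(n\delta+2d)&=\ve(2d-n)+n^2\ve(\delta)-n(\delta+1)(3n-4d-3)/6\\
&=\ve(2d)+n^2\ve(\delta+1)-n^2-n\delta(5n-4d-3)/6 .
\end{align*}
Thus the three terms in \eqref{frob} carry the same power of $1+h$. Writing
$\alpha_\delta=E(n\delta+2d;\zeta)$, we are reduced to
\begin{equation}\label{al}
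\alpha_\delta=\alpha_{-1}E(\delta;1)-\alpha_0E(\delta+1;1).
\end{equation}
This holds for $\delta=-1,0$, and the right-hand side satisfies the recurrence
$z_{\delta+1}=z_\delta-z_{\delta-1}$.

Choose $\xi$ with $\xi^3=\zeta$, and with $\xi^n=1$ if $3\nmid n$. In all cases
$\xi^{n(n-3)/2}=(-1)^{n-1}$. Since
\[
3\ve(n\delta+2d)=3\ve(2d)+2nd\delta+\frac{n(n-3)}2\delta^2
+3n\binom{\delta+1}2,
\]
we get $\alpha_\delta=\xi^{-3\ve(2d)}(-1)^\delta\beta_\delta$ with
$\beta_\delta=\chi(n\delta+2d)\xi^{-2nd\delta}$. If $3\nmid n$, then
$\beta_\delta=\chi(n\delta+2d)$. If $3\mid n$, then
$\beta_\delta=\chi(2d)(\xi^n)^{-2d\delta}$ and $\xi^n$ is a primitive cube root
of unity. In both cases any three consecutive $\beta_\delta$ have sum zero. So
$\alpha_\delta$ satisfies the same recurrence, and \eqref{al} follows.
\end{proof}

The substitution $x=w^a$, $y=w^b$ defines a ring homomorphism
$\Lambda\to\F[a,b][[h]]$. If the lowest homogeneous part of a nonzero
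$f\in\Lambda$ is $\varphi(x-1,y-1,h)$, of degree $s$, then the image of $f$ is
\begin{equation}\label{low}
\varphi(na,nb,1)\,h^s+O(h^{s+1}),
\end{equation}
and $\varphi(na,nb,1)$ is a nonzero polynomial in $\cO[a,b]$ of degree at most
$s$. Hence the homomorphism is injective, and we identify $\Lambda$ with its
image. This image is stable under $(a,b)\mapsto(a+1,b+1)$. Note also that
$1-\zeta^i$ is a unit of $\cO$ when $n\nmid i$, since $(\zeta;\zeta)_{n-1}=n$.

\begin{lemma}\label{l4}
There is an element $\Gamma\in\Lambda$ with constant term $1$ such that
\[
\qb{a+b}b_Q=\Gamma(w^a,w^b)\qb{na+nb}{nb}_q\qquad\text{for all }a,b\in\N .
\]
\end{lemma}

\begin{proof}
It is enough to find $g\in\cO[[x-1,h]]$ with constant term $1$ such that
$g(w^a)$ equals
\begin{equation}\label{g}
\frac{(Q;Q)_a}{(q;q)_{na}}=\prod_{i=1}^{n-1}\frac{(\zeta^iw;w)_a}{(q^i;w)_a}
\end{equation}
for all $a\in\N$, for then $\Gamma=g(xy)/(g(x)g(y))$ will do.

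Fix $i$. For $\nu\in\N$ let
\[
\gamma_\nu(x)=\frac{(q^ix;w)_\nu}{(q^i;w)_\nu}
=\prod_{j=0}^{\nu-1}\Big(1-\frac{q^iw^j}{1-q^iw^j}(x-1)\Big)\in\cO[[x-1,h]].
\]
The coefficients of the logarithm of the $j$th factor are polynomials in $j$.
Therefore the coefficients of $\gamma_\nu$ are polynomials in $\nu$. They map
$\N$ into $\cO$, so they are $\cO$-linear combinations of the $\binom\nu k$.
Consequently they define $\gamma_\nu\in\cO[[x-1,h]]$ for every
$\nu\in\Z[1/n]$.

For fixed $a\in\N$, the identity $\gamma_\nu(w^a)=(q^iw^\nu;w)_a/(q^i;w)_a$
holds for all $\nu\in\N$. The coefficient of each power of $h$ on either side
is a polynomial in $\nu$, so it holds for $\nu=1-i/n$ as well. As
$q^iw^{1-i/n}=\zeta^iw$, we may take $\gamma_{1-i/n}$ for the $i$th factor of
\eqref{g}.
\end{proof}

\begin{lemma}\label{l5}
Let $A,B\in\Lambda$ satisfy
\[
A=n^2(a+b+1)(a+b+2)h^2+O(h^3),\qquad B=n^2(a+1)b\,h^2+O(h^3).
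\]
If $f\in\F[a,b][[h]]$ and $\mathcal Lf:=Af(a+1,b+1)-Bf(a,b)$ lies in $\Lambda$,
then $f\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $f=Ph^s+O(h^{s+1})$ with $0\ne P\in\F[a,b]$. Then
$\mathcal Lf=n^2P^*h^{s+2}+O(h^{s+3})$, where
\[
P^*=(a+b+1)(a+b+2)P(a+1,b+1)-(a+1)bP(a,b).
\]
The top homogeneous part of $P^*$ is $a^2+ab+b^2$ times that of $P$. So
$P^*\ne0$, and \eqref{low} shows that $P^*\in\cO[a,b]$ and $\deg P^*\le s+2$.
Hence $\deg P\le s$. Since $a^2+ab+b^2$ is monic in $a$, the top part of $P$
lies in $\cO[a,b]$. Removing it and repeating the argument, we get
$P\in\cO[a,b]$.

Thus $f_s=h^sP\big(\frac{x-1}{nh},\frac{y-1}{nh}\big)$ is a homogeneous element
of $\Lambda$ of degree $s$. We have $f-f_s=O(h^{s+1})$ and
$\mathcal L(f-f_s)\in\Lambda$. Continuing with $f-f_s$, we write $f$ as a sum
of homogeneous elements of $\Lambda$ of increasing degrees.
\end{proof}

\section{Proof of Theorem \ref{t1}}

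Put $A(X)=q^d\Psi_{n-d}(X)$ and $B(X)=q^{n-d}\Psi_d(X)$. By Lemma \ref{l2},
the denominators in these polynomials are prime to $\Phi_n(q)$, and
\[
\sum_{k=0}^{n-1}q^k\qb{2k}{k+d}-q^dE(2d-2n)=(1-w^2)A(w^2),\qquad
q^nS_d(q)=B(1).
\]
By the same lemma and \eqref{rec},
\begin{align*}
(1-w)\big(A(w)-B(w)\big)
&=q^d\big(U(d,n-d)-E(2d-2n)\big)-q^{n-d}\big(U(n-d,d)-E(-2d)\big)\\
&=q^dE(2d-n)-q^dE(2d-2n)+q^{n-d}E(-2d).
\end{align*}
Therefore
\[
F(d)=(1-w)\big(A(w^2)-A(w)+B(w)-B(1)\big)\equiv0\pmod{\Phi_n(q)^2}.
\]
Replacing $d$ by $n-d$ interchanges $A$ and $B$. So, with $C=A-B$,
\[
F(d)-F(n-d)=(1-w)\big(C(w^2)-2C(w)+C(1)\big).
\]
Since $w^{2j}-2w^j+1=(w^j-1)^2$ for every $j\in\N$, this is divisible by
$\Phi_n(q)^3$. \qed

\section{Proofs of Theorem \ref{t2} and Corollary \ref{c1}}

\begin{proof}[Proof of Theorem \ref{t2}]
Uniqueness follows from \eqref{low}. Let $V(a,b)$ be as in Corollary \ref{c1},
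and write $x=w^a$, $y=w^b$ and $\delta=a-b$. Then
\[
\mu_0=E(2d-n)(wx/y)^{(3n-4d-3)/6}\quad\text{and}\quad
\mu_1=E(2d)w^n(x/y)^{(5n-4d-3)/6}
\]
belong to $\Lambda$, because their exponents lie in $\Z[1/(3n)]$. The orders of
$(q;q)_k$ and $(Q;Q)_k$ at $h=0$ are $\lfloor k/n\rfloor$ and $k$
respectively.

(i) Fix $b\in\Z^+$ and let $a$ range over $\Z$. The three sums in \eqref{Dd}
are polynomials in $x$, and their denominators have order at most $b-1$. Hence
$h^{b-1}D_d(a,b)=\varphi(x)$ for some $\varphi\in\F[[x-1,h]]$. If
$-b\le a\le-1$, then \eqref{bd} applies to all three sums, so $D_d(a,b)=0$ by
Lemma \ref{l3}. Thus $\varphi$ vanishes at the $b$ distinct points
$x=w^{-1},\ldots,w^{-b}$, and it is divisible by $\prod_{j=1}^b(1-xw^j)$ in
$\F[[x-1,h]]$. On the other hand,
\[
h^{b-1}(1-y)\qb{na+nb}{nb}=h^{b-1}\frac{(xq;q)_{nb}}{(q;q)_{nb-1}}
\]
is this product times a unit. So, for fixed $b$, the values $V(a,b)$ with
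$a\notin\{-b,\ldots,-1\}$ are given by a single element of $\F[[x-1,h]]$.

(ii) Now fix $a\in\N$. For $b\in\Z^+$, \eqref{rec} and Lemma \ref{l3} give
\begin{equation}\label{swap}
D_d(a,b)=q^{-n\delta-2d}U(nb-d,na+d)-\mu_0Q^{-\delta}U(b,a;Q)
+\mu_1Q^{-\delta-1}U(b,a+1;Q).
\end{equation}
The right-hand side makes sense for all $b\in\Z$, and its product with $h^a$ is
given by an element of $\F[[y-1,h]]$. It vanishes for $-a\le b\le0$, by
\eqref{bd}, \eqref{Esym} and Lemma \ref{l3}. Also,
\[
h^a(1-y)\qb{na+nb}{nb}=h^a\frac{(y;q)_{na+1}}{(q;q)_{na}}
\]
is $\prod_{j=0}^a(1-yw^j)$ times a unit. So, for fixed $a$, the values $V(a,b)$
with $b\in\Z^+$ are given by a single element of $\F[[y-1,h]]$.

By (i) and (ii), the coefficient of $h^s$ in $V(a,b)$ is a function on
$\N\times\Z^+$ which is a polynomial of degree at most $s$ in each variable
separately. Interpolating in $a$ at $0,\ldots,s$ shows that it is a polynomial
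in $(a,b)$. Thus $V\in\F[a,b][[h]]$.

(iii) Put
\[
A=\frac{(xyq;q)_{2n}}{(xq;q)_{n-1}(yq;q)_{n-1}},\qquad B=(1-wx)(1-y).
\]
Here $A$ is $(1-wxy)(1-w^2xy)$ times an element of $\Lambda$ with constant term
$1$. So $A$ and $B$ satisfy the hypotheses of Lemma \ref{l5}. As $\mu_0$ and
$\mu_1$ depend only on $a-b$, we obtain from \eqref{step} and Lemma \ref{l4}
that
\begin{align*}
AV(a+1,b+1)-BV(a,b)
={}&(1-wx)\frac{D_d(a+1,b+1)-D_d(a,b)}{\qb{na+nb}{nb}}\\
={}&(1-wx)\sum_{k=0}^{n-1}\frac{yq^{k-d}(xyq;q)_{2k}}{(xq;q)_{k+d}(yq;q)_{k-d}}\\
&-(1-wx)\,y^n\,\Gamma(x,y)\Big(\mu_0-\mu_1\frac{1-(wxy)^n}{1-(wx)^n}\Big).
\end{align*}
Since $k-d<n$, we have $1/(yq;q)_{k-d}\in\Lambda$. Since $k+d<2n$, the only
possible non-unit factor of $(xq;q)_{k+d}$ is $1-wx$, occurring once. Finally,
$1-(wx)^n$ is $1-wx$ times a unit. So the whole expression lies in $\Lambda$.
Lemma \ref{l5} now gives $V\in\Lambda$, which is \eqref{main}.

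(iv) To find the constant term, take $a=0$ and $b=1$. By \eqref{swap},
Lemma \ref{l2} and \eqref{Esym},
\begin{align*}
D_d(0,1)&=q^{n-2d}P_d(w)+E(2d)w^{(n+4d+3)/6}\\
&\equiv(1-w)q^{-d}S_d(q)+E(2d)\big(w^{(n+4d+3)/6}-w\big)\\
&\equiv(1-w)\Big(q^{-d}S_d(q)-\frac{n+4d-3}6E(2d)\Big)\pmod{\Phi_n(q)^2}.
\end{align*}
As $V(0,1)=D_d(0,1)/(1-w)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
By Lemma \ref{l4}, $\qb{na+nb}{nb}\equiv\binom{a+b}a\pmod{\Phi_n(q)}$. So
\eqref{sq} follows from Theorem \ref{t2}. Since $V\in\Lambda$, the coefficients
of $1,h,\ldots,h^s$ in $V(a,b)$ are polynomials in $(a,b)$ of total degree at
most $s$. The products of binomial coefficients in \eqref{all} form the
Lagrange basis for such polynomials at the nodes $(i,j+1)$ with $i+j\le s$.
This proves \eqref{all}.
\end{proof}

\section{Proofs of Theorem \ref{t3} and Corollary \ref{c2}}

\begin{lemma}\label{l6}
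Let $b\in\Z^+$. Then $D(a,b)=0$ for $-b\le a\le0$, and
\[
R(a,b)=R(b,a)=R(-a-b,b)\qquad\text{for all }a\in\Z^+.
\]
\end{lemma}

\begin{proof}
For $d=0$ we have $\mu_1=0$, so the first assertion follows from \eqref{bd}
and Lemma \ref{l3}. The identity \eqref{swap} becomes $D(a,b)=w^{b-a}D(b,a)$,
whence $R(a,b)=R(b,a)$.

Put $t=n(2a+b)$ and replace $a$ by $-a-b$. By \eqref{pal}, each of the two
terms in \eqref{D} is multiplied by $(-1)^{nb-1}q^{-t(nb-1)/2}$. The factor
$q^{na}$ is multiplied by $q^{-t}$. The denominator
\begin{equation}\label{den}
[na][nb]\qb{na+nb}{nb}=\frac1{[nb-1]!}\prod_{i=0}^{nb}[na+i]
\end{equation}
is multiplied by $(-1)^{nb+1}q^{-t(nb+1)/2}$. So $R(a,b)$ is unchanged.
\end{proof}

\begin{lemma}\label{l7}
Both $L_n(\zeta)$ and
\[
\lambda_n=-\frac{(n^2-1)(7n^2+17)}{5760}E(-n;\zeta)
-\frac12\sum_{j=1}^{n-1}\frac{\zeta^j(1+\zeta^j)E(-n-j;\zeta)}{(1-\zeta^j)^4}
\]
are nonzero.
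\end{lemma}

\begin{proof}
Let $\theta=(-1)^{n-1}e^{-\pi\I(n-1)(n-2)/(3n)}$ and $\phi_j=\pi j(n-j)/(3n)$.
Then
\[
E(-n-j;\zeta)=\theta\,\chi(n+j)\,e^{\I\phi_j}e^{\pi\I j/n}.
\]
We pair $j$ with $n-j$, using $\chi(2n-j)=-\chi(n+j)$. The term with $j=n/2$,
if present, vanishes. This gives
\begin{align}
\frac{L_n(\zeta)}\theta&=\chi(n)\frac{n^2-1}{24}
+\sum_{0<j<n/2}\chi(n+j)e^{\I\phi_j}u_j,\label{k1}\\
-\frac{\lambda_n}\theta&=\chi(n)\frac{(n^2-1)(7n^2+17)}{5760}
+\sum_{0<j<n/2}\chi(n+j)e^{\I\phi_j}v_j,\label{k2}
\end{align}
where
\[
u_j=\frac{\cos(\pi j/n)}{2\sin^2(\pi j/n)},\qquad
v_j=\frac{u_j}{4\sin^2(\pi j/n)}.
\]
The function $z^2\cos z/\sin^2z$ decreases from $1$ on $(0,\pi/2)$, because
its logarithmic derivative is
\[
\frac2z-\frac{1+\cos^2z}{\sin z\cos z}\le\frac2z-\frac2{\sin z}<0 .
\]
Hence $u_j\le u_1/j^2$, $v_j\le v_1/j^2$ and $u_j\le n^2/(2\pi^2j^2)$. Note
that $\sum_{j\ge2}j^{-2}<0.65$.

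Suppose that $n\not\equiv2\pmod3$, so that $\chi(n+1)=\pm1$. We take imaginary
parts in \eqref{k1} and \eqref{k2}. If $n=3$, only $j=1$ occurs and
$\sin\phi_1\ne0$. If $n\ge4$, then $\sin\phi_1\ge\sin(\pi/4)>0.65$, so the term
with $j=1$ outweighs all the others together.

Suppose that $n\equiv2\pmod3$. For $n=2$ the sums are empty. For $n\ge5$ the
term with $j=1$ vanishes, so the sum in \eqref{k1} has absolute value less than
\[
\frac{0.65\,n^2}{2\pi^2}<\frac{n^2}{30}<\frac{n^2-1}{24}.
\]
For $2\le j<n/2$ we have $\sin(\pi j/n)\ge4/n$, and thus $v_j\le n^2u_j/64$.
So the sum in \eqref{k2} has absolute value less than $n^4/1920$, which is
smaller than $(n^2-1)(7n^2+17)/5760$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $D(0,b)=0$ for all $b\in\Z^+$, we have $H_0(1,y)=0$. Therefore
\[
K(x,y)=(1-q)^2\,\frac{xH_0(x,y)}{1-x}
\]
lies in $\Lambda$, and $R(a,b)=K(w^a,w^b)$ for $a,b\in\Z^+$. By part (i) of the
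proof of Theorem \ref{t2}, this equality persists for $a<-b$. Thus \eqref{S3}
follows from Lemma \ref{l6}.

Put $x=e^X$ and $y=e^Y$. By \eqref{S3}, the part of $K$ of any given degree in
$X,Y$ is invariant under all permutations of $X$, $Y$ and $-X-Y$. Hence
\begin{equation}\label{Kexp}
K=c_0(h)+c_2(h)(X^2+XY+Y^2)+(\text{terms of degree}\ge3\text{ in }X,Y)
\end{equation}
with $c_0,c_2\in\F[[h]]$. We compute $c_0(0)$ and $c_2(0)$ from the case $b=1$,
in which
\[
\frac{K(x,w)}{(1-q)^2}=\frac{x\,(q;q)_{n-1}}{(x;q)_{n+1}}
\Big(P_n(wx)-E(-n)x^{(n-1)/2}\Big).
\]
The polynomial $P_n(wx)$ has degree less than $n$. By \eqref{bd}, its value at
$x=q^{-j}$ is $E(-n-j)$ for $0\le j\le n$. So partial fractions give
\[
\frac{(q;q)_{n-1}P_n(wx)}{(x;q)_{n+1}}
=\sum_{j=0}^n\frac{(q;q)_{n-1}}{(q^{-j};q)_j(q;q)_{n-j}}\cdot
\frac{E(-n-j)}{1-xq^j}.
\]
By \eqref{Esym}, the terms with $j=0$ and $j=n$ add up to
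$E(-n)/((1-x)(1-wx))$. For $0<j<n$, the first fraction in the sum equals
$1/(1-\zeta^{-j})$ at $h=0$. Since $(x\zeta;\zeta)_{n-1}=(1-x^n)/(1-x)$, we get
\[
\frac{K(e^X,1)|_{h=0}}{(1-\zeta)^2}
=\frac{E(-n;\zeta)}{4\sinh^2(X/2)}\Big(1-\frac{n\sinh(X/2)}{\sinh(nX/2)}\Big)
-\sum_{j=1}^{n-1}\frac{E(-n-j;\zeta)}{1-\zeta^j}\cdot
\frac{\zeta^je^X}{1-\zeta^je^X}.
\]
The factor multiplying $E(-n;\zeta)$ is
\[
\frac{n^2-1}{24}-\frac{(n^2-1)(7n^2+17)}{5760}X^2+O(X^4).
\]
Comparison with \eqref{Kexp} yields $c_0(0)=(1-\zeta)^2L_n(\zeta)$ and
$c_2(0)=(1-\zeta)^2\lambda_n$.

Now substitute $X=na\log(1+h)$ and $Y=nb\log(1+h)$ in \eqref{Kexp}. Then
\begin{align*}
R(a,b)&=(1-\zeta)^2L_n(\zeta)+O(h),\\
R(a,b)-R(1,1)&=(1-\zeta)^2\lambda_nn^2(a^2+ab+b^2-3)h^2+O(h^3).
\end{align*}
Multiply both relations by $q^{-na}[na][nb]\qb{na+nb}{nb}$, which has order
exactly $2$ at $h=0$. This gives \eqref{cube} and \eqref{four}. The last two
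assertions of the theorem follow from Lemma \ref{l7}, since $a^2+ab+b^2>3$
unless $a=b=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Let $m,M\in\Z^+$ with $3\nmid m$. We claim that
\[
T_{mM}(q)\equiv\chi(m)T_M(q^{m^2})\pmod{\Phi_m(q)^2}.
\]
This is trivial for $m=1$. Otherwise it follows from \eqref{cube} with $m$,
$M$, $M$, $q^3$ in place of $n$, $a$, $b$, $q$, because $\Phi_m(q)$ divides
$\Phi_m(q^3)$.

Let $N=kM$ with $3\nmid k$, and let $q=\eta e^z$, where $\eta$ is a primitive
$nk$th root of unity. The cases $m=nk$ and $m=k$ of the claim give
\begin{align*}
T_{nN}(q)&=\chi(nk)\big(T_M(1)+n^2k^2T_M'(1)z\big)+O(z^2),\\
T_N(q^{\pm n})&=\chi(k)\big(T_M(1)\pm nk^2T_M'(1)z\big)+O(z^2).
\end{align*}
So the required congruence holds modulo each $\Phi_{nk}(q)^2$, and hence modulo
their product.
\end{proof}

\section{Proof of Theorem \ref{t4}}

Put $\varpi=\Phi_p(q)$. Since $\Phi_p(1+z)=\sum_{i=1}^p\binom piz^{i-1}$, the
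hypothesis on $q$ gives
\begin{equation}\label{pd}
\Phi_p\big(1+(q-1)Z\big)\in p\,\fo[Z].
\end{equation}
In particular $\varpi\in p\fo$, and so $|q^p-1|<|p|^{1/(p-1)}$. It follows that
$|[j]_{q^p}|=|[j]_Q|=|j|$ for all $j\in\Z$. Also, $[i]$ is a unit when
$p\nmid i$, and $[pj]=\varpi[j]_{q^p}$. Hence $[pb-1]!$ is $\varpi^{b-1}(b-1)!$
times a unit.

Fix $b\in\Z^+$. The numbers $X_a=[pa]$ with $a\in\Z$ are distinct elements of
$\varpi\fo$. For $i\in\Z$ we have
\[
q^{pa}=1+(q-1)X_a,\qquad[pa+i]=[i]+q^iX_a,\qquad
\varpi[a+i]_Q=[pa+pi]\,\frac{\Phi_p(q^{pa+pi})}{[p]_{q^p}}.
\]
All three are polynomials in $X_a$ over $\fo$; for the last one we use
\eqref{pd}. Therefore \eqref{D} shows that $[pb-1]!\,D(a,b)=f(X_a)$ for some
$f\in\fo[X]$.

By Lemma \ref{l6}, $f$ vanishes at $X_0,X_{-1},\ldots,X_{-b}$. So it is
divisible in $\fo[X]$ by $\prod_{j=0}^b([pj]+q^{pj}X)$. The other factors
$[i]+q^iX$ coming from \eqref{den} are units of $\fo[[X]]$. Consequently there
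are $e_0,e_1,\ldots\in\fo$, depending on $b$, such that
\[
R(a,b)=e_0+e_1X_a+e_2X_a^2+\cdots\qquad\text{for all }a\notin\{-b,\ldots,0\}.
\]
In particular $R(a,b)\in\fo$.

Divide the relation $R(1,b)-R(-1-b,b)=0$ of Lemma \ref{l6} by $X_1-X_{-1-b}$.
This shows that $e_1\in\varpi\fo$, so $R(a,b)\equiv e_0\pmod{\varpi^2\fo}$ for
all $a\in\Z^+$. As $b$ was arbitrary, another application of Lemma \ref{l6}
gives
\[
R(a,b)\equiv R(1,b)=R(b,1)\equiv R(1,1)\pmod{\varpi^2\fo}.
\]
This is the assertion of the theorem. \qed

\end{document}
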